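# Reversibility of whole-plane SLE: the boundary-filling and spiralling cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa>4$ and $-2<\rho\le \kappa/2-4$. We prove that whole-plane $\mathrm{SLE}_\kappa(\rho)$, with any spiralling rate, is reversible if and only if $\rho=\min(0,\kappa/2-4)$. This settles an open problem of Ang and Yu and completes the classification of reversible whole-plane $\mathrm{SLE}_\kappa(\rho)$ processes for $\kappa>4$. It also shows that whole-plane SLE driven by Brownian motion with constant drift is reversible for every $\kappa$.

## 1. Introduction

A whole-plane Loewner curve is a curve $\eta:[-\infty,\infty]\to\widehat{\mathbb C}$ from $0$ to $\infty$ with the following property. Let $D_t$ be the component of $\widehat{\mathbb C}\setminus\eta[-\infty,t]$ containing $\infty$. The conformal maps $g_t:D_t\to\{|z|>1\}$ with $g_t(z)\sim e^{-t}z$ satisfy
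$$\partial_tg_t=g_t\,\frac{e^{iW_t}+g_t}{e^{iW_t}-g_t}$$
for a continuous real function $W$.

For $\kappa>0$, $\rho>-2$ and $\mu\in\mathbb R$, whole-plane $\mathrm{SLE}^\mu_\kappa(\rho)$ is driven by the solution, stationary modulo $2\pi$, of
$$dW=\sqrt\kappa\,dB+\mu\,dt-\frac\rho2\cot\frac\theta2\,dt,\qquad dV=\cot\frac\theta2\,dt,\qquad \theta=V-W\in[0,2\pi].$$
Write $P_\kappa^{\mu,\rho}$ for its law. The prime end $g_t^{-1}(e^{iV_t})$ is the *force point*. A *collision* is a time at which $\theta\in\{0,2\pi\}$.

We consider curves modulo increasing reparametrization, with the uniform spherical metric. The map $(R\eta)(t)=1/\eta(-t)$ is an isometric involution. A law $P$ is *reversible* if $R_*P=P$.

### Previous results

- Zhan [Z] proved reversibility for $\kappa\le4$ and $\rho=0$, including constant drift.
- Miller and Sheffield [MS4, Theorem 1.20 and the discussion following it] proved it for $\kappa<4$, $\rho>-2$, and for $\kappa\in(4,8]$, $\rho\ge\kappa/2-4$, including constant drift. They showed that $\mathrm{SLE}_\kappa(\rho)$ is not reversible for $\kappa>8$, $\rho>\kappa/2-4$ [MS4, Remark 1.21]. They explicitly left the range $\kappa>4$, $\rho<\kappa/2-4$ untreated.
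- Ang and Yu [AY] proved reversibility for $\kappa>8$ and $\rho=\mu=0$, as conjectured by Viklund and Wang [VW]. This case lies inside the untreated range, and its chordal analogue is false. The introduction of [AY] states the case $\kappa>8$, $\rho\in(-2,\kappa/2-4]\setminus\{0\}$ as an open problem.

### New results

Set $\rho_*=\min(0,\kappa/2-4)$.

**Theorem 1.** Let $\kappa>4$, $\mu\in\mathbb R$ and $\rho\in(-2,\kappa/2-4]\setminus\{\rho_*\}$. Then $P^{\mu,\rho}_\kappa$ is not reversible. In fact, $R_*P^{\mu,\rho}_\kappa$ is singular with respect to $P_\kappa^{\mu',\rho'}$ for every $\mu'\in\mathbb R$ and $\rho'>-2$.

**Theorem 2.** For every $\kappa>8$ and $\mu\in\mathbb R$, the law $P_\kappa^{\mu,0}$ is reversible.

Together with the results above, these give the following classification.

**Corollary.**

1. For $\kappa>4$ and $\rho>-2$, whole-plane $\mathrm{SLE}_\kappa(\rho)$ is reversible if and only if either $\kappa\le8$ and $\rho\ge\kappa/2-4$, or $\kappa>8$ and $\rho=0$.
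2. For $\kappa>4$, $-2<\rho\le\kappa/2-4$ and any $\mu$, the law $P^{\mu,\rho}_\kappa$ is reversible if and only if $\rho=\rho_*$.
3. The law $P^{\mu,0}_\kappa$ is reversible for all $\kappa>0$ and $\mu\in\mathbb R$.

### Method

Theorem 1 uses the key idea of [MS3]: given its outer boundary, SLE is a critical $\mathrm{SLE}_\kappa(\kappa/2-4;\kappa/2-4)$, so questions about time reversal reduce to that one curve. The idea of detecting asymmetry by zooming in at a boundary point is also from [MS3].

In the whole plane, the only available boundary is the curve's own past. We attach a pathwise exponent to the way a curve fills a boundary arc. With positive probability, $\mathrm{SLE}^\mu_\kappa(\rho)$ fills an arc of its past with exponent $\beta(\rho)$, where $\beta$ is injective. For the reversed curve, this arc is newly created outer boundary. If the reversed curve were an SLE, the reduction to the critical curve would force the exponent to be $\beta(\rho_*)$.

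Theorem 2 is deduced from the case $\mu=0$ by a relative entropy argument, modelled on the Gibbs variational principle.

## 2. Results used

From now on $\kappa>4$. For a chordal Loewner curve $\gamma$ in $\mathbb H$, let $H_t$ be the unbounded component of $\mathbb H\setminus\gamma[0,t]$, and let $\tau_x$ be the hitting time of $x$. We again write $g_t$ and $W_t$ for the Loewner maps and driving function. A force point $V$ of weight $\rho$ contributes the drift $\rho/(W-V)$ to $W$. In $\mathrm{SLE}_\kappa(\rho^L;\rho^R)$ the force points start at $0^-$ and $0^+$.

**(F1) Chordal processes** [RS, MS1]. With weights greater than $-2$, these are continuous transient curves with the strong Markov property and Brownian scaling. The collision times of $W$ with a force point have zero Lebesgue measure, and at such times the tip lies on $\mathbb R$. If the weight on one side is less than $\kappa/2-2$, the curve hits that side and swallows each of its points in finite time. If it is at most $\kappa/2-4$, the curve fills that side beyond the force point. Ordinary chordal and radial $\mathrm{SLE}_\kappa$ are space-filling for $\kappa\ge8$.

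**(F2) Whole-plane processes** [MS4]. Radial and whole-plane $\mathrm{SLE}^\mu_\kappa(\rho)$ are continuous and converge to their target. In the whole-plane case, $\theta$ is a stationary ergodic diffusion. It hits both $0$ and $2\pi$ if $\rho<\kappa/2-2$.

**(F3) Change of coordinates.** Let $\eta\sim P^{\mu,\rho}_\kappa$ and condition on $\eta$ up to a stopping time $s$. Let $f:\mathbb H\to D_s$ be conformal, sending $0$ to the tip, and put $z_0=f^{-1}(\infty)$. Until it separates $z_0$ from $\infty$, the preimage of the continuation of $\eta$ is a chordal $\mathrm{SLE}_\kappa(\rho)$ with an additional drift bounded by $C/\operatorname{Im}g_t(z_0)$. The boundary force point is absent if its preimage is $\infty$.

For $\mu=0$ this is [SW]: the additional drift comes from a force point of weight $\kappa-6-\rho$ at $z_0$. By Girsanov's theorem, $\mu$ adds a drift of modulus $2|\mu|\operatorname{Im}g_t(z_0)/|g_t(z_0)-W_t|^2$.

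**(F4) The critical curve.** Let $\zeta$ be an $\mathrm{SLE}_\kappa(\kappa/2-4;\kappa/2-4)$. Its time reversal is an $\mathrm{SLE}_\kappa(\rho_*;\rho_*)$. See [MS3, Theorem 1.2] for $\kappa<8$, [LSW] for $\kappa=8$, and [MS4, Theorem 1.19] for $\kappa>8$.

**(F5) Beads** [MS1, Proposition 7.32; MS3, Figures 2.8–2.9]. Fix a real $x\ne0$. Call the components of $\mathbb H\setminus\overline{H_{\tau_x}}$ the *beads* of $\zeta$ at time $\tau_x$. For $\kappa\in(4,8)$, conditionally on $H_{\tau_x}$, the curve traverses each bead in one time interval, as an $\mathrm{SLE}_\kappa(\kappa/2-4;\kappa/2-4)$ in that bead.

**(F6)** [AY, Theorem 1.1]. The law $P_\kappa^{0,0}$ is reversible for $\kappa>8$.

We also use two classical facts from [P]. First, a conformal map onto a domain with locally connected boundary extends continuously, and each non-cut point of the boundary has exactly one preimage. Second, Janiszewski's theorem: if two closed subsets of the sphere have connected intersection and neither separates two given points, then neither does their union.

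## 3. A local exponent

Let $\alpha:[t_0,u]\to\overline{\mathbb H}$ be a path that first visits $x\in\mathbb R$ at time $u$. For $t<u$, let $h_{t,r}(z)$ be the probability that Brownian motion from $z$ exits the disc $\mathbb B(x,r)$ before hitting $\mathbb R\cup\alpha[t_0,t]$. Put
$$m_r(t)=\lim_{y\downarrow0}\frac{h_{t,r}(x+iy)}y,\qquad d(t)=\operatorname{dist}(x,\alpha[t_0,t]).$$
We say that $\alpha$ has *exponent* $\beta\in(0,\infty]$ at $x$ if, for all sufficiently small $r$,
$$\lim_{t\uparrow u}\frac{\log m_r(t)}{\log d(t)}=\beta .$$

The exponent depends only on $\alpha|_{[u-\varepsilon,u]}$, for any $\varepsilon>0$. It is preserved by any map $\phi$ that is conformal near $x$ and locally preserves $\mathbb R$ and $\mathbb H$. Indeed, $\phi$ changes distances and normal derivatives by bounded factors, and each small disc about $\phi(x)$ lies between the images of two small discs about $x$.

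For compact $K\subset\mathbb C$, let $\operatorname{fill}K$ be the complement of the unbounded component of $\mathbb C\setminus K$. If $K\subset\overline{\mathbb H}$, then the real points of $\operatorname{fill}K$ belong to $K$. Define
$$\beta(\rho)=\frac{\rho+2}{\kappa/2-4-\rho}\in(0,\infty],\qquad -2<\rho\le\frac\kappa2-4 .$$
This function is strictly increasing.

**Lemma 1.** Let $\gamma$ be an $\mathrm{SLE}_\kappa(\rho^L;\rho)$ with $\rho^L>-2$ and $-2<\rho\le\kappa/2-4$. For each fixed $x>0$, almost surely:

- **(R1)** $\gamma$ visits $x$ exactly once, at a time $u$.
- **(R2)** Whenever $c<u<d$, the set $\operatorname{fill}\gamma[c,d]$ contains a neighbourhood of $x$ in $\overline{\mathbb H}$.
- **(R3)** $\gamma$ has exponent $\beta(\rho)$ at $x$.

*Proof.* In Steps 1–3 we assume that there is no left force point, and we let the right force point start at any $v\in[0,x)$. Let $u<\infty$ be the swallowing time of $x$.

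**Step 1: a diffusion.** We use a standard time change (compare [L]). For $t<u$ put
$$X=g_t(x)-W_t,\qquad Y=g_t(x)-V_t,\qquad J=Y/X,\qquad \Upsilon=Y/g_t'(x).$$
By reflection and Koebe's theorem, $\Upsilon_t\asymp\operatorname{dist}(x,\gamma[0,t]\cup(-\infty,v])$. Itô's formula gives
$$d\log g_t'(x)=-\frac{2\,dt}{X^2},\qquad d\log\Upsilon=-\frac{2J\,dt}{(1-J)X^2},$$
$$dJ=\frac J{X^2}\Big(\kappa-2-\frac{\rho+2}{1-J}\Big)dt+\sqrt\kappa\,\frac JX\,dB .$$
These identities hold through collisions, since $1/(V-W)$ is locally integrable. In the time $s=\log(\Upsilon_0/\Upsilon_t)$ they become
$$dJ=\frac\kappa4\big(a_0(1-J)-a_1J\big)ds+\sqrt{\tfrac\kappa2J(1-J)}\,d\widetilde B,\qquad -\log g_t'(x)=\int_0^{s(t)}\frac{1-J}J\,ds,$$
where $a_0=2(\kappa-4-\rho)/\kappa\ge1$ and $a_1=2(\rho+2)/\kappa>0$. Thus $J$ is a Wright–Fisher diffusion. It never hits $0$, and it is ergodic with invariant law $\mathrm{Beta}(a_0,a_1)$.

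If $s(u-)$ were finite, then $g_t'(x)$ and $\Upsilon_t$ would stay bounded below. This contradicts $Y\le X\to0$. Hence $s(u-)=\infty$ and $\gamma(u)=x$.

The mean of $(1-J)/J$ under the invariant law is $a_1/(a_0-1)=\beta(\rho)$. The ergodic theorem, with truncation when this mean is infinite, gives
$$\lim_{t\uparrow u}\frac{\log g_t'(x)}{\log d(t)}=\beta(\rho).\tag{1}$$

**Step 2: (R3).** Fix a small $r$. By (1), it suffices to show $m_r(t)\asymp g_t'(x)$ as $t\uparrow u$. Since $\operatorname{Im}g_t(z)\le\operatorname{Im}z$, the maximum principle gives $\operatorname{Im}g_t\le r\,h_{t,r}$. Hence $g_t'(x)\le r\,m_r(t)$.

For the other bound, let $S=\overline{\mathbb B(x,r/2)}$. Choose $y\in(v,x)$ with $\gamma[\tau_y,u]\subset S$. For $t$ close to $u$, the set $\gamma[t,u]$ misses $\gamma[0,\tau_y]$. The sets
$$\mathbb R\cup\{\infty\}\cup\gamma[0,t]\qquad\text{and}\qquad \gamma[\tau_y,u]\cup(S\cap\mathbb R)$$
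then have the connected intersection $\gamma[\tau_y,t]\cup(S\cap\mathbb R)$. Janiszewski's theorem gives $H_t\setminus S=H_u\setminus S$.

The map $g_u^{-1}$ is continuous at $W_u$ with value $x$, and $g_t\to g_u$ uniformly on $H_u$. So there is $\delta>0$ such that $g_t(H_t\setminus S)$ misses $\mathbb B(W_u,\delta)$ for all $t$ close to $u$. Also $g_t(x)\to W_u$. Conformal invariance of Brownian motion now gives $m_r(t)\le C\delta^{-1}g_t'(x)$.

**Step 3: (R1) and (R2).** The curve $\widetilde\gamma=g_u(\gamma(u+\cdot))-W_u$ is an $\mathrm{SLE}_\kappa(0;\rho)$. The time of its last visit to $0$ is finite and scale invariant in law, so it is $0$.

The point $x$ has only one preimage under $g_u^{-1}$. Otherwise a Jordan curve in $H_u\cup\{x\}$ would separate the connected set $(\mathbb R\cup\{\infty\}\cup\gamma[0,u])\setminus\{x\}$. This proves (R1). In particular, points close to $x$ are visited only at times close to $u$.

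By (F1), scaling and Blumenthal's law, $\widetilde\gamma$ hits $(-\infty,0)$ at arbitrarily small times. Real points slightly to the left of $W_u$ are mapped by $g_u^{-1}$ into $\gamma[0,u)$, close to $x$. Hence there are times $c<t'<u<t''<d$ with $\gamma(t')=\gamma(t'')$.

For small $\varepsilon$ we have $[x-\varepsilon,x+\varepsilon]\subset\gamma[c,d]$. Follow $\gamma$ from time $\tau_{x-\varepsilon}$ to $t'$, and then from $t''$ to $\tau_{x+\varepsilon}$, running backwards if necessary. This gives a path in $\gamma[c,d]\setminus\{x\}$ from $x-\varepsilon$ to $x+\varepsilon$. Together with the real segment, it winds once around every point of $\mathbb H$ sufficiently near $x$. This proves (R2).

**Step 4: the left force point.** At time $u$ we have $V^L<V^R=W$. So $W-V^L$ is bounded below on a rational time interval $[q,q']$ containing $u$ in its interior.

Given the past at time $q$, and until $W-V^L$ falls to any given positive level, the law of the continuation is locally absolutely continuous with respect to the law treated above. Therefore (R2) and (R3) hold, and $u$ is an isolated visit to $x$. By (R2), $x\notin\overline{H_d}$ for all $d>u$, so (R1) holds too. ∎

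By Fubini's theorem, (R1)–(R3) hold almost surely for almost every $x>0$. The symmetric statement holds for $x<0$.

## 4. The exponent along an outer boundary

Let $\gamma:[0,b]\to\overline{\mathbb H}$ be a chordal Loewner curve. An *exposed edge of type $\beta$* consists of

- an open half-disc $\Omega\subset\mathbb H$ centred on $\mathbb R$, and a nonempty open interval $I$ in its diameter;
- a continuous map $F:\overline\Omega\to\mathbb H$ that is conformal on $\Omega$;
- times $0<c<d<b$ and a path $\alpha:[c,d]\to\overline\Omega$ with $\gamma=F\circ\alpha$ on $[c,d]$,

such that the following hold:

- **(E1)** $\alpha(t)\in\Omega$ for a dense set of times.
- **(E2)** $F(I)\subset\partial H_b$, and $F(z)\notin H_b$ for all $z\in\Omega$ in some neighbourhood of $I$.
- **(E3)** For almost every $x\in I$, the path $\alpha$ visits $x$ exactly once, and *the time reversal* of $\alpha$ has exponent $\beta$ at $x$.

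These conditions persist when $I$ is shrunk. We call $\gamma|_{[0,b]}$ *clean* if all its exposed edges have type $\beta(\rho_*)$.

**Lemma 2.** For each fixed $b>0$, ordinary chordal $\mathrm{SLE}_\kappa$ on $[0,b]$ is almost surely clean.

*Proof.* We first prove this for the critical curve $\zeta$ of (F4).

**Step 1: reversal within beads.** Fix $x\neq0$. The time reversal of $\zeta$ in each bead at time $\tau_x$ is an $\mathrm{SLE}_\kappa(\rho_*;\rho_*)$ in that bead.

For $\kappa<8$ this follows from (F5) and (F4). For $\kappa\ge8$, the reversal of $\zeta$ is an ordinary space-filling SLE, which visits $x$ once by Lemma 1. Its trace up to that visit is $\overline{H_{\tau_x}}$, so the claim is its strong Markov property.

Lemma 1 now shows that the following holds almost surely.

> $(*)$ For every rational $x\ne0$ and every bead at time $\tau_x$, map the bead conformally to $\mathbb H$. The image of the reversed curve in that bead visits almost every real point exactly once, with exponent $\beta(\rho_*)$.

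**Step 2: preserving part of the outer boundary.** Condition on $\zeta|_{[0,b]}$. Almost surely $V_b^L<W_b<V_b^R$. We claim that, for every $\varepsilon>0$, with positive conditional probability there is a rational $x>0$ such that
$$\tau_x>b\qquad\text{and}\qquad g_b^{-1}\big((-\infty,W_b-\varepsilon]\big)\subset\partial H_{\tau_x}.\tag{2}$$

We may assume $\varepsilon<W_b-V_b^L$. Until $W$ falls to $W_b-\varepsilon/2$, no point of the half-line in (2) is swallowed. During that time the left force point contributes a bounded drift, so Girsanov's theorem allows us to delete it.

By scaling, for small $\delta>0$, a process started with $V^R-W=\delta$ has probability at least $1/2$ of hitting a real point beyond its force point before $W$ moves by $\varepsilon/4$. While $V^R-W>\delta$, the law of $W$ is locally equivalent to that of $\sqrt\kappa B$. So with positive probability the gap first shrinks to $\delta$ without $W$ falling by $\varepsilon/4$. This proves the claim, and its mirror image follows by symmetry.

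**Step 3: $\zeta|_{[0,b]}$ is clean.** Fix an initial segment for which Step 2 applies and $(*)$ has conditional probability one. Consider any exposed edge of this segment, of type $\beta$.

The set $\partial H_b$ is covered by the tip and the closed sets
$$g_b^{-1}\big((-\infty,W_b-1/n]\big),\qquad g_b^{-1}\big([W_b+1/n,\infty)\big),\qquad n\ge1 .$$
The conformal map $F$ is not constant on any boundary interval. By Baire's theorem, we may therefore shrink $I$ so that $F(I)$ lies in one of these closed sets. By Step 2, we can choose a continuation of the segment that satisfies $(*)$ and has $F(I)\subset\partial H_{\tau_x}$ for some rational $x$ with $\tau_x>b$.

Shrink $I$ again. By (E2), $F$ maps the open half-disc with diameter $I$ to a connected open set disjoint from $H_{\tau_x}$. This set lies in a single bead $U$, and $F(I)\subset\partial U$.

Let $\chi:U\to\mathbb H$ be the uniformizing map in $(*)$. By Schwarz reflection, after a further shrinking of $I$, the map $\phi=\chi\circ F$ extends conformally across $I$ and maps $I$ into $\mathbb R$.

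Consider times near a visit of $\alpha$ to $I$. Whenever $\alpha(t)\in\Omega$, we have $\zeta(t)\in U$ and $\chi(\zeta(t))=\phi(\alpha(t))$. By (E1) and continuity, the uniformized curve in $U$ equals $\phi\circ\alpha$ at all times near that visit.

The map $\phi$ preserves exponents, and both $\phi$ and its inverse preserve null sets. Comparing (E3) with $(*)$ gives $\beta=\beta(\rho_*)$.

**Step 4: ordinary SLE.** Let $\widetilde\zeta=g_1(\zeta(1+\cdot))-W_1$. Composing with $g_1^{-1}(\cdot+W_1)$ turns an exposed edge of $\widetilde\zeta|_{[0,b]}$ into one of $\zeta|_{[0,1+b]}$ of the same type. So $\widetilde\zeta|_{[0,b]}$ is almost surely clean for each $b$.

Choose $r>0$ such that, with positive probability, both force points of $\widetilde\zeta$ start outside $\mathbb B(0,2r)$. Conditionally on this event, $\widetilde\zeta$ and ordinary SLE have equivalent laws until they exit $\mathbb B(0,r)$. Thus, for each $b$, ordinary SLE on $[0,b]$ is almost surely clean on the event that it stays in $\mathbb B(0,r)$. By scaling, the same holds for every $r$. ∎

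Call a curve $\eta$ *good* if it is a whole-plane Loewner curve with the following property. Whenever $\eta(u)\notin\eta[-\infty,u)$ and $u'>u$, there are times $a<u<b<u'$ and a conformal map $\psi:D_a\to\mathbb H$ such that $\psi(\eta|_{[a,b]})$ is a clean chordal Loewner curve with unbounded complementary component $\psi(D_b)$. Boundary values of $\psi$ are understood through prime ends.

**Lemma 3.** For all $\mu'\in\mathbb R$ and $\rho'>-2$, a sample from $P_\kappa^{\mu',\rho'}$ is almost surely good.

*Proof.* We first show that a collision time $u$ is not a first-visit time. If $a<u$ is rational and close enough to $u$, then an arc of prime ends of $D_a$ is still unswallowed at time $u$. Send a prime end of rational angle in that arc to $\infty$. By (F3) and (F1), $\eta(u)\in\partial D_a\subset\eta[-\infty,a]$.

Next, for each rational non-collision time $a$, choose $\psi$ sending the tip to $0$ and the force point to $\infty$. By (F3), until the next collision the image curve is locally absolutely continuous with respect to ordinary SLE. By Lemma 2, it is almost surely clean at all rational half-plane capacity times before that collision.

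The set of collision times is closed. So every first-visit time lies in such an interval $(a,b)$, with $b$ as close to it as we wish. ∎

## 5. Proof of Theorem 1

Let $\xi\sim P_\kappa^{\mu,\rho}$ with $\rho\in(-2,\kappa/2-4]\setminus\{\rho_*\}$. We show that $R\xi$ fails to be good with positive probability.

**Step 1: a positive-probability event.** Let $s$ be the first positive time at which the force point collides with the tip from the right. Condition on $\xi$ up to time $s$.

Every nondegenerate continuum has at least two non-cut points. So there is a point $p\in\partial D_s$ with exactly one prime end, which is different from the tip. Choose $f:\mathbb H\to D_s$ as in (F3) with $f(1)=p$. Then $f^{-1}(p)=\{1\}$, and the force point is at $0^+$.

Let $\gamma$ be the preimage of the continuation of $\xi$, and put $t_1=(\operatorname{Im}z_0)^2/8$. The Loewner equation gives $(\operatorname{Im}g_t(z_0))^2\ge(\operatorname{Im}z_0)^2-4t$. By (F3), the law of $\gamma|_{[0,t_1]}$ is therefore equivalent to that of $\mathrm{SLE}_\kappa(0;\rho)$.

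For the latter process, $\tau_1<t_1$ has positive probability. To see this, let $t_*$ be the essential infimum of $\tau_1$. By scaling, that of $\tau_2$ is $4t_*$. By the Markov property,
$$\tau_2=\tau_1+\big(g_{\tau_1}(2)-W_{\tau_1}\big)^2\tau_1',$$
where $\tau_1'$ is an independent copy of $\tau_1$. The squared factor is at most $1$, because $g_t(2)-g_t(1)$ decreases. Hence $4t_*\le2t_*$, and $t_*=0$.

By Lemma 1, the following event thus has positive probability: $u:=\tau_1<t_1$, and $\gamma|_{[0,t_1]}$ satisfies (R1)–(R3) at $1$ and at almost every point near $1$. We work on this event and suppose, for a contradiction, that $\eta=R\xi$ is good. The rest of the argument is deterministic. We write $D^\eta_t$ for the domains of $\eta$.

**Step 2: a first visit for the reversed curve.** For $d\in(u,t_1)$, (R2) gives $1\notin\overline{H_d}$. Since $f^{-1}(p)=\{1\}$, we get $p\notin\overline{f(H_d)}$. This closed set contains the entire remainder of $\xi$. So the visit of $\xi$ to $p$ corresponding to $u$ is its last.

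The corresponding time $\hat u$ for $\eta$ is therefore its first visit to $1/p$. Let $\hat s>\hat u$ be the time for $\eta$ corresponding to $s$. Goodness provides $a<\hat u<b<\hat s$ and $\psi:D_a^\eta\to\mathbb H$ such that $\psi(\eta|_{[a,b]})$ is clean. Since $\hat u$ is a first visit, $1/p\in D_a^\eta$.

**Step 3: an exposed edge.** Choose a half-disc $\Omega$ centred at $1$ so small that $1/f$ maps $\overline\Omega$ into $D_a^\eta$. Put $F=\psi\circ(1/f)$.

Choose $c<u<d$ so close to $u$ that $\gamma[c,d]$ lies in $\overline\Omega$, avoids its semicircle, and corresponds to a subinterval of $(a,b)$. Let $\alpha$ be the time reversal of $\gamma|_{[c,d]}$. Then $F\circ\alpha$ is a segment of $\psi(\eta|_{[a,b]})$.

By (R2), we can choose a small interval $I$ centred at $1$ such that the closed half-disc with diameter $I$ lies in $\operatorname{fill}\gamma[c,d]$.

Condition (E1) holds because half-plane capacity strictly increases along $\gamma$. Condition (E3) holds with $\beta=\beta(\rho)$ by the choice of our event. It remains to check the two parts of (E2).

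- Let $x\in I$. Since $x\in\gamma[c,d]$, we have $1/f(x)\in\eta[a,b]$. Since $f(x)\in\xi[-\infty,s]$, we also have $1/f(x)\in\eta[\hat s,\infty]\subset\overline{D_b^\eta}$. Hence $F(x)\in\partial\psi(D_b^\eta)$.
- Let $z$ lie in the open half-disc with diameter $I$. If $z\in\gamma[c,d]$, then clearly $F(z)\notin\psi(D_b^\eta)$. Otherwise $z$ lies in a bounded component $O\subset\Omega$ of $\mathbb C\setminus\gamma[c,d]$. The set $F(O)$ is bounded and open, and its boundary lies in $\psi(\eta[a,b])$. The set $\psi(D_b^\eta)$ is connected, unbounded and disjoint from that boundary. So it misses $F(O)$.

We have found an exposed edge of type $\beta(\rho)\ne\beta(\rho_*)$, which contradicts cleanness. By Lemma 3,
$$R_*P^{\mu,\rho}_\kappa\ne P_\kappa^{\mu',\rho'}\qquad\text{for all }\mu'\in\mathbb R,\ \rho'>-2.$$

**Step 4: singularity.** Each $P^{\mu,\rho}_\kappa$ is invariant under the group of maps $z\mapsto cz$, $c\in\mathbb C^*$. It is also ergodic for this group, because the ergodic process $\theta$ determines the curve up to rotation, and dilations act by time shifts. The same then holds for $R_*P^{\mu,\rho}_\kappa$. Distinct ergodic measures are mutually singular. ∎

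## 6. Proof of Theorem 2

Fix $\kappa>8$ and $\mu\in\mathbb R$. For $T\in[0,\infty]$, let $\nu_T$ be the rotation-invariant law of the whole-plane curve driven by
$$dW=\sqrt\kappa\,dB+\mu\mathbf 1_{\{|t|\le T\}}\,dt .$$
Thus $\nu_\infty=P^{\mu,0}_\kappa$, and $\nu_0$ is reversible by (F6). For $T<\infty$,
$$\log\frac{d\nu_T}{d\nu_0}=\frac\mu\kappa(W_T-W_{-T})-\frac{\mu^2T}\kappa .\tag{3}$$
We will show that the relative entropy $\operatorname{Ent}(R_*\nu_T\mid\nu_T)$ is $o(T)$. Constants below may depend on $\kappa$ and $\mu$, but not on $T$.

**Lemma 4.** There are $C,c>0$ such that, for all $T\in[0,\infty]$, $r\in\mathbb R$ and $\ell\ge0$,
$$\nu_T\big(D_{r+\ell}\not\subset\{|z|>8e^r\}\big)\le Ce^{-c\ell}.$$
In particular, almost surely $\eta(t)\ne0$ for all real $t$.

*Proof.* The event $G_t=\{g_t(D_{t+L})\subset\{|w|>10\}\}$ depends only on the increments of $W$ on $[t,t+L]$. Radial $\mathrm{SLE}_\kappa$ is space-filling and converges to its target, so $\nu_0(G_t)\ge1/2$ for some fixed large $L$. Girsanov's theorem and Cauchy–Schwarz give $\nu_T(G_t)\ge\frac14e^{-\mu^2L/\kappa}$.

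Koebe's growth theorem gives $|g_t^{-1}(w)|\ge e^t(|w|-1)^2/|w|$. So $G_t$ implies $D_{t+L}\subset\{|z|>8e^t\}$. The events $G_{r+jL}$, $j\ge0$, are independent, and the bound follows. For the last assertion, let $r\to-\infty$ with $r+\ell$ fixed. ∎

Let $N(s,t)$ be the least number of intervals covering $[s,t]$ on each of which $W$ oscillates by at most $1$. Under $\nu_0$, for fixed $s<t$, this variable has all exponential moments. Indeed, if $\sigma$ is the exit time of $\sqrt\kappa B$ from $(-\frac12,\frac12)$, then
$$\nu_0(N(s,t)>n)\le e^{\lambda(t-s)}\big(\mathbb Ee^{-\lambda\sigma}\big)^n\qquad\text{for every }\lambda>0 .$$
By Girsanov's theorem, $N(s,s+1)$ has second moment under $\nu_T$ bounded uniformly in $s$ and $T$.

**Lemma 5.** For $\nu_0$-almost every $\eta$, there is a continuous branch $A$ of $\arg\eta$ with the following property. Whenever $|\eta(t)|=e^r$, we have $t>r-2$ and
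$$|A(t)-W_r|\le9\,N(r-2,\,t\vee r).$$

*Proof.* For $z\in D_t$, let $\vartheta_t(z)$ be the branch of $\arg(g_t(z)/z)$ that vanishes at $\infty$. Define
$$A(t)=W_t-\lim_{y\downarrow1}\vartheta_t\big(g_t^{-1}(ye^{iW_t})\big).$$
This is an argument of $\eta(t)$.

To check continuity, write $A(t)=\operatorname{Im}L_t(iW_t)$. Here $L_t(w)$ is the branch of $\log g_t^{-1}(e^w)$ asymptotic to $w+t$ as $\operatorname{Re}w\to\infty$. For rational $s<t$ we have $L_t=L_s\circ L_{s,t}$, where $L_{s,t}(iW_t)$ is a logarithm of the continuous radial trace $g_s(\eta(t))$. For $t-s$ small, locally uniformly in $s$, this logarithm is within distance $1$ of $iW_s$. It is therefore continuous in $t$, and so is $A$.

The set $\eta[-\infty,s]$ contains $0$ and has capacity $e^s$, so it lies in $\{|z|\le4e^s\}$. Since $4<e^2$, we get $t>r-2$.

Let $z\in D_t$ satisfy $|z|>4e^{r-2}$, and let $\omega$ be harmonic measure from $\infty$ in $D_{r-2}$. Then
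$$|\vartheta_{r-2}(z)|=\Big|\int\arg(1-w/z)\,\omega(dw)\Big|\le\frac\pi2 .$$

By the Loewner equation, $\partial_s\arg g_s(z)$ has the sign of $\sin(\arg g_s(z)-W_s)$. While $W$ stays in an interval $[w,w+1]$, this argument cannot cross $w+2+2\pi\mathbb Z$ downwards or $w-1+2\pi\mathbb Z$ upwards. Its net change during that time is thus at most $2\pi$. Hence
$$|\vartheta_t(z)|\le\frac\pi2+2\pi N(r-2,t).$$
Let $z$ tend to the tip, and use $|W_t-W_r|\le N(r-2,t\vee r)$. ∎

**Lemma 6.** $\operatorname{Ent}(R_*\nu_T\mid\nu_T)=o(T)$ as $T\to\infty$.

*Proof.* Let $\eta\sim\nu_T$. Write $\widehat W$ and $\widehat N$ for the driving function and oscillation counts of $R\eta$. By (F6), the density of $R_*\nu_T$ with respect to $\nu_0$ is $(d\nu_T/d\nu_0)\circ R$. So (3) gives
$$\operatorname{Ent}(R_*\nu_T\mid\nu_0)=\frac{\mu^2T}\kappa,\qquad \operatorname{Ent}(R_*\nu_T\mid\nu_T)=\frac\mu\kappa\,\mathbb E[\mathcal E_T-\mathcal E_{-T}],\tag{4}$$
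where $\mathcal E_r=W_r+\widehat W_{-r}$.

By absolute continuity, Lemma 5 applies to both $\eta$ and $R\eta$. Add a multiple of $2\pi$ to $\widehat W$ so that the two branches of the argument are negatives of each other at corresponding times. This does not change $\mathcal E_T-\mathcal E_{-T}$.

Let $\lambda_r$ be the last time at which $|\eta|=e^r$. It corresponds to the first time at which $|R\eta|=e^{-r}$, and the capacity time of that visit is at most $-r$. Applying Lemma 5 at this point to both curves gives
$$|\mathcal E_r|\le9\,N(r-2,\lambda_r\vee r)+9\,\widehat N(-r-2,-r).$$

By Lemma 4, $\lambda_r-r$ has an exponential upper tail, uniformly in $r$ and $T$. Splitting into unit intervals and using Cauchy–Schwarz shows that the first term has uniformly bounded mean.

For the second term, the entropy inequality and (4) give, for every $k>0$,
$$\mathbb E\,\widehat N(-r-2,-r)\le\frac1k\Big(\frac{\mu^2T}\kappa+\log\mathbb E_{\nu_0}e^{kN(0,2)}\Big).$$
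Divide by $T$, let $T\to\infty$, and then let $k\to\infty$. This gives $\sup_r\mathbb E|\mathcal E_r|=o(T)$, and the lemma follows from (4). ∎

Let $d_{\mathrm P}$ be the Prokhorov distance between laws of curves.

**Lemma 7.** There are numbers $\varepsilon_M\to0$, as $M\to\infty$, with the following property. Let $Q$ be a law on whole-plane Loewner curves. If the laws of $(e^{iW_t})_{|t|\le M}$ under $Q$ and $\nu_\infty$ are within total variation distance $\delta$, then $d_{\mathrm P}(Q,\nu_\infty)\le\delta+\varepsilon_M$.

*Proof.* Couple $\eta\sim Q$ and $\widetilde\eta\sim\nu_\infty$ so that their driving points agree on $[-M,M]$ with probability at least $1-\delta$. Work on that event.

The maximum principle gives $|g_t^{-1}(w)-e^tw|\le5e^t$ for either curve. Hence $\phi=g_{-M}^{-1}\circ\widetilde g_{-M}$ moves points by at most $10e^{-M}$. For $|t|\le M$ we have $g_t^{-1}=\phi\circ\widetilde g_t^{-1}$, so $|\eta(t)-\widetilde\eta(t)|\le10e^{-M}$.

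Before time $-M$, both curves lie within $4e^{-M}$ of $0$. By Lemma 4, outside an event of probability $Ce^{-cM/2}$ we have $\widetilde D_M\subset\{|z|>8e^{M/2}\}$. Since $D_M=\phi(\widetilde D_M)$, both curves then stay within spherical distance $O(e^{-M/2})$ of $\infty$ after time $M$. ∎

**Completion of the proof.** Fix $M$. The interval $[-T,T]$ contains $\lfloor T/M\rfloor$ non-overlapping windows of length $2M$. Under $\nu_T$, the increments of $W$ in these windows are independent.

Relative entropy with respect to a product measure is superadditive. So Lemma 6 provides a window $[r_T-M,r_T+M]$ in which the relative entropy of the increments under $R_*\nu_T$, with respect to those under $\nu_T$, tends to $0$. By Pinsker's inequality, their total variation distance $\delta_T$ also tends to $0$. By rotation invariance, the driving point at the start of the window is uniform and independent of the increments under both laws.

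Let $Q_T$ be the law of $e^{r_T}\eta$, where $\eta\sim\nu_T$. Since $[-r_T-M,-r_T+M]\subset[-T,T]$, Lemma 7 gives
$$d_{\mathrm P}(Q_T,\nu_\infty)\le\varepsilon_M .$$
Since $R(e^{r_T}\eta)=e^{-r_T}R\eta$, Lemma 7 also gives
$$d_{\mathrm P}(R_*Q_T,\nu_\infty)\le\delta_T+\varepsilon_M .$$
As $R$ is an isometry, $d_{\mathrm P}(R_*\nu_\infty,\nu_\infty)\le\delta_T+2\varepsilon_M$. Letting $T\to\infty$ and then $M\to\infty$ gives $R_*\nu_\infty=\nu_\infty$. ∎
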